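\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{mydef}[mythm]{Definition}
\newtheorem{myex}[mythm]{Example}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{mylem}[mythm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\def\norm#1{\left\|#1\right\|}

\title{Furstenberg Sets of Curves Below the Lattice Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The smallest Furstenberg sets of lines in the plane come from integer lattices, and the same dimension is optimal for transversal families of curves. We show that the corresponding statement is false for curves with many parameters, over both $\R$ and $\Q_p$. For small $\alpha$, we construct a set of dimension $O(\alpha^{3/5}\log(1/\alpha))$ that meets every member of a one-dimensional family of curves in dimension at least $\alpha$. Lattice configurations of polynomials, of any degree, give at least $\sqrt{2\alpha}$. Our family is an arbitrarily small $C^{2k}$ perturbation of a family of polynomials of degree at most $k$, and it forbids tangency of order $k$.
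\end{abstract}

\section{Introduction and Background}

A subset $E$ of the plane is an \emph{$(\alpha,\beta)$-Furstenberg set} if there is a family of lines of dimension at least $\beta$, each of which meets $E$ in a set of dimension at least $\alpha$. Throughout, dimension means Hausdorff dimension. Kakeya sets are examples with $\alpha=\beta=1$, and Besicovitch shows in \cite{B28} that they can have measure zero. Sawyer \cite{S87} and Wisewell \cite{W04} pack general differentiable families of curves and surfaces into null sets, and Fraser \cite{F16} does the same over local fields.

One then wants to know how small the dimension of such a set can be. For full lines over local fields, Arsovski \cite{A24} and Salvatore \cite{S22} prove that no dimension is lost. Lou \cite{L26} extends the $p$-adic result to polynomial curves. When $\alpha<1$ there is a loss, and Wolff gives an arithmetic example in \cite{W99}. Ren and Wang \cite{RW23}, building on work of Orponen and Shmerkin \cite{OS23}, prove that examples of this type are optimal: the least dimension of an $(\alpha,\beta)$-Furstenberg set in $\R^2$ is
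\begin{equation}\label{RW}
\min\left\{\alpha+\beta,\ \frac{3\alpha+\beta}{2},\ \alpha+1\right\}.
\end{equation}
Shen proves the same estimate over $\Q_p$ in \cite{Sh26}.

To state the problem for curves, let $K$ be $\R$ or $\Q_p$, and let $D$ be $[0,1]$ or $\Z_p$ respectively. Write $g^{[i]}=g^{(i)}/i!$, and let $\norm{g}_r$ be the $C^r$ norm on $D$, which is recalled in Section 2. We use the terminology of Zahl \cite{Z23}.

\begin{mydef}
A family $\mathcal F\subset C^k(D)$ \emph{forbids tangency of order $k$} if there is a $c>0$ such that
\[ \max_{0\le i\le k}\left|f^{[i]}(t)-g^{[i]}(t)\right|\ge c\norm{f-g}_k \]
for all $f,g\in\mathcal F$ and all $t\in D$. A set $E\subset K^2$ is an \emph{$(\alpha,\beta)$-Furstenberg set for $\mathcal F$} if the members of $\mathcal F$ whose graphs meet $E$ in dimension at least $\alpha$ form a subset of $C^k(D)$ of dimension at least $\beta$.
\end{mydef}

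Orponen, Py\"or\"al\"a and Yi show in \cite{OPY25} that (\ref{RW}) still holds for transversal families of real $C^2$ curves, which correspond to $k=1$. The case $k=2$ includes circles and is studied in \cite{PYZ22}, \cite{GHORT25} and \cite{X26}. For general $k$ and uniformly $C^\infty$ families, Zahl \cite{Z23} proves the lower bound $\alpha+\beta$ when $\beta\le\alpha$. He leaves open what the bound should be when $\alpha<\beta$.

The lattice construction, in the polynomial form used by Elekes \cite{E02}, suggests an answer. At scale $\delta$, take the polynomials of degree less than $j$ whose coefficients lie in a grid of $\delta^{-\beta/j}$ points. Evaluate them at the roughly $\delta^{-\alpha}$ fractions of height at most $\delta^{-\alpha/2}$. At each fraction they take $O(\delta^{-\beta/j-(j-1)\alpha/2})$ values. This leads to the \emph{lattice exponent}
\[ \Lambda_k(\alpha,\beta)=\alpha+\min\left\{1,\ \min_{1\le j\le k+1}\left(\frac{\beta}{j}+\frac{(j-1)\alpha}{2}\right)\right\}. \]
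For $k=1$ this is (\ref{RW}). By the arithmetic-geometric mean inequality,
\begin{equation}\label{LatticeLower}
\Lambda_k(\alpha,\beta)\ge\min\left\{1,\sqrt{2\alpha\beta}\right\}\quad\text{for every }k.
\end{equation}
We know of no earlier example over $\R$ or $\Q_p$ with dimension less than $\Lambda_k$.

We will construct examples in which the dimension is smaller than $\Lambda_k$ by a power of $\beta/\alpha$. For $z\in D^{k+1}$, let $P_z(t)=z_0+z_1t+\dots+z_kt^k$. The space $\mathcal C_k$, defined in Section 2, consists of functions $\phi(z,t)$ with two derivatives in $z$ and $2k$ derivatives in $t$.

\begin{mythm}\label{MainFunc}
Let $K$ be $\R$ or $\Q_p$. Suppose that $0<\alpha<\beta\le1$ and $\beta/\alpha\ge10^4$, and put
\[ n=\left\lceil(\beta/\alpha)^{1/5}\right\rceil,\qquad k=n^3. \]
For every $\eta>0$ there are a function $\phi\in\mathcal C_k$ with $\norm{\phi}\le\eta$, and compact sets $Z\subset D^{k+1}$ and $\Theta\subset D$ with $\dim Z\ge\beta$ and $\dim\Theta\ge\alpha$, such that
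\[ \dim\{P_z(t)+\phi(z,t):z\in Z\}\le30\,\alpha n^2\log n \]
for every $t\in\Theta$.
\end{mythm}

Assembling these cross-sections gives the Furstenberg set.

\begin{mythm}\label{MainSet}
If $\eta$ is small enough, the objects in Theorem \ref{MainFunc} can be chosen so that the following holds. The family $\mathcal F=\{P_z+\phi(z,\cdot):z\in D^{k+1}\}$ forbids tangency of order $k$, and
\[ E=\{(t,P_z(t)+\phi(z,t)):z\in Z,\ t\in\Theta\} \]
is a compact $(\alpha,\beta)$-Furstenberg set for $\mathcal F$ with
\[ \dim E\le10\,\alpha^{3/5}\beta^{2/5}\log(\beta/\alpha). \]
\end{mythm}

In particular, $\Lambda_k$ is not a valid lower bound for any sufficiently large $k$; see Corollary \ref{AllK}.

In the lattice example the points $t$ are spread evenly. Ours lie in a few tight clusters. Having few clusters lets us use polynomials of much higher degree, and inside a cluster only the first $n$ Taylor coefficients are visible at scale $\delta$. Those $n$ coefficients still take far too many values. We therefore approximate the $i$th of them by $R_i(\omega)$, where $\omega$ is a fixed generic number and $R_i$ is an integer polynomial of degree at most $i$ and small height. A very small perturbation then turns the $i$th Taylor term into a multiple of $R_i(y)$, with $y$ a grid point, and there are few possibilities for $R_i(y)$. The device of moving rational points by a projective map with an irrational pole is already present in Wolff's example \cite{W99}. Here it is used separately in every cluster and for each visible Taylor coefficient.

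These theorems do not settle the problem for curves. We do not know whether the exponent $3/5$ is optimal. The construction also gives only finitely many derivatives, so $\Lambda_k$ may still be the correct answer for polynomials themselves or for uniformly $C^\infty$ families.

\section{Preliminaries}

We fix $K$, $\alpha$ and $\beta$, and hence $n$ and $k$. The notation $A\lesssim B$ and $O(B)$ allows constants that depend on these data and on the number $\omega$ chosen below. Products carry the maximum norm, and Haar measure is normalized so that $D$ has measure $1$. When $K=\R$ we put $p=2$.

For a power $M$ of $p$, define the grid
\[ G(M)=\begin{cases}\{0,1,\dots,M-1\}&\text{if }K=\Q_p,\\ \{0,1/M,\dots,(M-1)/M\}&\text{if }K=\R.\end{cases} \]
This is a $1/M$-separated subset of $D$, and a ball of radius $r$ contains $O(1+rM)$ of its points. The \emph{height} $H(R)$ of an integer polynomial $R$ is the largest ordinary absolute value of its coefficients.

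For $g:D\to K$, let $\norm{g}_r$ be the supremum of the absolute values of the divided differences of $g$ of orders $0,\dots,r$. For real $C^r$ functions this is $\max_{i\le r}\sup|g^{[i]}|$. Over $\Q_p$ it is the usual $C^r$ norm; see \cite{Sc84}. In both cases it dominates $|g^{[i]}|$ for $i\le r$.

\begin{mydef}
For $\phi:D^{k+1}\times D\to K$, let $\norm{\phi}$ be the supremum of the absolute values of all mixed divided differences of $\phi$ of total order at most $2$ in $z_0,\dots,z_k$ and of order at most $2k$ in $t$. The space $\mathcal C_k$ is the closure in this norm of the smooth functions if $K=\R$, and of the locally polynomial functions if $K=\Q_p$.
\end{mydef}

\begin{mylem}\label{Tangency}
If $\phi\in\mathcal C_k$ has sufficiently small norm, then the functions $f_z=P_z+\phi(z,\cdot)$ satisfy
\[ \norm{f_z-f_{z'}}_{2k}\lesssim|z-z'|\lesssim\max_{0\le i\le k}\left|f_z^{[i]}(t)-f_{z'}^{[i]}(t)\right| \]
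for all $z,z'\in D^{k+1}$ and $t\in D$.
\end{mylem}
\begin{proof}
Both inequalities hold for $\phi=0$; the second follows by expanding $P_{z-z'}$ about $t$. Changing one coordinate of $z$ at a time gives
\[ \norm{\phi(z,\cdot)-\phi(z',\cdot)}_{2k}\le(k+1)\norm{\phi}|z-z'|, \]
and this error can be absorbed when $\norm{\phi}$ is small.
\end{proof}

We will need cutoff functions. Over $\Q_p$, let $\chi_M$ be the indicator function of $\{|h|\le1/M\}$. Over $\R$, let $\chi_M(h)=\chi(Mh)$, where $\chi$ is smooth, equals $1$ on $[-1/4,1/4]$, and is supported in $(-1/2,1/2)$. In both cases $\chi_M(h)=1$ for $|h|\le1/(4M)$, and the translates of $\chi_M$ by points of $G(M)$ have disjoint supports. For a vector $h$, we let $\chi_M(h)$ be the product over its coordinates.

\begin{mylem}\label{Cutoff}
Let $W$ and $N$ be powers of $p$. For $w\in G(W)^{k+1}$ and $x\in G(N)$, let $e_{w,x}$ be a polynomial over $K$ of degree at most $k$ whose coefficients have absolute value at most $\varepsilon$. Then
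\[ \psi(z,t)=\sum_{w,x}\chi_W(z-w)\,\chi_N(t-x)\,e_{w,x}(t-x) \]
belongs to $\mathcal C_k$, and $\norm{\psi}\lesssim\varepsilon W^2N^{2k}$.
\end{mylem}
\begin{proof}
Over $\R$ this follows from the product rule, since the supports are disjoint.

Over $\Q_p$, we show by induction on $a+b$ that a divided difference of total order $a$ in $z$ and order $b$ in $t$ is at most $\varepsilon W^aN^b$. Suppose first that the nodes in each $z$ variable lie in one ball of radius $1/W$, and that the nodes in $t$ lie in one ball of radius $1/N$. On the product of these balls $\psi$ is a single polynomial $e_{w,x}(t-x)$, so the divided difference is at most $\varepsilon$. Otherwise some variable has two nodes at distance greater than $1/W$, or greater than $1/N$ if that variable is $t$. The recursion for divided differences, applied to these two nodes, lowers the order by one at the cost of a factor $W$ or $N$.
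\end{proof}

The next lemma rests on Sprind\v zuk's solution of Mahler's problem \cite{Sp69}. That theorem says that for almost every $\omega\in K$, every $d\ge1$ and every $\epsilon>0$, there is a $c>0$ such that all nonzero integer polynomials $R$ of degree at most $d$ satisfy
\begin{equation}\label{Sprindzuk}
|R(\omega)|\ge\begin{cases}c\,H(R)^{-d-\epsilon}&\text{if }K=\R,\\ c\,H(R)^{-d-1-\epsilon}&\text{if }K=\Q_p.\end{cases}
\end{equation}
We fix such an $\omega$, with $\omega\in[-2,-1]$ if $K=\R$ and $|\omega|=p$ if $K=\Q_p$. Then $y\mapsto1/(y-\omega)$ is a bi-Lipschitz map from $D$ into $D$. We only use (\ref{Sprindzuk}) with $\epsilon=1$.

\begin{mylem}\label{Encode}
Let $1\le d<n$ and let $Q$ be a power of $p$. Let $b\in\Z_p$ if $K=\Q_p$, and let $b$ be a real number with $|b|\lesssim1$ if $K=\R$. There is an integer polynomial $R$ of degree at most $d$ such that
\[ H(R)\lesssim Q^{2/(d+2)}\qquad\text{and}\qquad|R(\omega)-b|\lesssim Q^{-1/3}. \]
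\end{mylem}
\begin{proof}
Identify polynomials of degree at most $d$ with their coefficient vectors $(a_0,\dots,a_d)$. We define a lattice $\Gamma\subset\Z^{d+1}$ and a norm $|\cdot|_*$ on $\R^{d+1}$.

If $K=\Q_p$, let $\Gamma$ consist of the integer polynomials with $|R(\omega)|\le1/Q$, and let $|\cdot|_*$ be the maximum norm. Since $R(\omega)\in p^{-d}\Z_p$ for every integer polynomial $R$, the index of $\Gamma$ is at most $p^dQ$.

If $K=\R$, let $\Gamma=\Z^{d+1}$ and
\[ |R|_*=\max\{Q|R(\omega)|,|a_1|,\dots,|a_d|\}. \]
The unit ball has volume $2^{d+1}/Q$. Also $H(R)\lesssim|R|_*$ and $|R(\omega)|\le|R|_*/Q$.

Let $\lambda_1\le\dots\le\lambda_{d+1}$ be the successive minima. In both cases (\ref{Sprindzuk}) gives $\lambda_1\gtrsim Q^{1/(d+2)}$, and Minkowski's second theorem gives $\lambda_1\cdots\lambda_{d+1}\lesssim Q$. Hence
\[ \lambda_{d+1}\lesssim Q\lambda_1^{-d}\lesssim Q^{2/(d+2)}. \]
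It follows that every point of $\R^{d+1}$ is within $|\cdot|_*$-distance $O(Q^{2/(d+2)})$ of $\Gamma$.

Over $\Q_p$, take a constant integer polynomial congruent to $b$ modulo $Q$ and subtract a nearest element of $\Gamma$. The result has the required height, and $|R(\omega)-b|\le1/Q$. Over $\R$, let $R$ be an element of $\Gamma$ nearest to the constant polynomial $b$. It has the required height, and $|R(\omega)-b|\lesssim Q^{2/(d+2)-1}\le Q^{-1/3}$.
\end{proof}

Finally, we record a standard way to pass from single scales to Hausdorff dimension. We say that a sequence increases \emph{fast enough} if each term exceeds a threshold determined by the earlier terms.

\begin{mylem}\label{Intersect}
Let $0<\sigma\le m$. For each large power $N$ of $p$, let $U_N\subset D^m$ be a finite union of closed cubes, and let $\mu_N$ be normalized Haar measure on $U_N$. Suppose that $\mu_N$ converges weakly to Haar measure on $D^m$, and that $\mu_N(B)\lesssim r^\sigma$ for every ball $B$ of radius $r$, uniformly in $N$. If $N_1,N_2,\dots$ increases fast enough, then $\bigcap_\nu U_{N_\nu}$ has dimension at least $\sigma$.
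\end{mylem}
\begin{proof}
Write $I_\tau(\mu)=\iint|x-x'|^{-\tau}\,d\mu(x)\,d\mu(x')$, and fix positive numbers $\tau_j$ increasing to $\sigma$ with $\tau_j<\sigma$. Let $V_0=D^m$ and $V_\nu=V_{\nu-1}\cap U_{N_\nu}$, and let $\pi_\nu$ be normalized Haar measure on $V_\nu$.

Suppose that $V_{\nu-1}$ has been chosen and has positive measure. Its boundary is null. So as $N_\nu\to\infty$, the set $V_\nu$ has positive measure and $\pi_\nu$ converges weakly to $\pi_{\nu-1}$. Moreover $\pi_\nu(B)\le C_\nu r^\sigma$, with $C_\nu$ independent of $N_\nu$. For $\tau<\sigma$, pairs at distance less than $r$ therefore contribute at most $C_{\nu,\tau}r^{\sigma-\tau}$ to $I_\tau(\pi_\nu)$. It follows that $I_\tau(\pi_\nu)\to I_\tau(\pi_{\nu-1})<\infty$.

Thus, if $N_\nu$ is large, $I_{\tau_j}(\pi_\nu)\le I_{\tau_j}(\pi_{\nu-1})+2^{-\nu}$ for all $j\le\nu$. Any weak limit point of the $\pi_\nu$ is a probability measure on $\bigcap_\nu V_\nu$ with finite $\tau_j$-energy for every $j$. This proves the lemma.
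\end{proof}

\section{Definition of the Perturbation at One Scale}

The hypotheses of Theorem \ref{MainFunc} give $n\ge7$ and
\begin{equation}\label{Numerology}
\frac1\alpha\ge\frac\beta\alpha>(n-1)^5\ge15k,\qquad\frac{n\beta}{\alpha(k+1)}\le\frac{n^6}{n^3+1}<k.
\end{equation}

Let $N$ be a large power of $p$. Choose $\rho\in D$ with
\[ p^{-1}N^{-1/\alpha}<|\rho|\le N^{-1/\alpha}, \]
and put $\delta=|\rho|^n$. Thus $\delta^{-\alpha}$ is comparable to $N^n$. Let $W$ be the least power of $p$ with $W^{k+1}\ge\delta^{-\beta}$. By (\ref{Numerology}), for large $N$ we have
\begin{equation}\label{Sizes}
|\rho|\le N^{-15k},\qquad W\le N^k.
\end{equation}

The parameters of our curves will be close to the grid $G(W)^{k+1}$. The cross-sections will be taken close to the set
\[ T_N=\left\{x+\frac{\rho}{y-\omega}:x\in G(N),\ y\in G(N^{n-1})\right\}. \]
This set has $N^n$ points, arranged in $N$ clusters of diameter at most $|\rho|$.

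Fix $w\in G(W)^{k+1}$ and $x\in G(N)$, and expand
\[ P_w(x+h)=\sum_{i=0}^kb_ih^i,\qquad b_i=P_w^{[i]}(x). \]
We have $|b_i|\lesssim1$, and $b_i\in\Z_p$ in the $p$-adic case. For each $1\le i<n$, apply Lemma \ref{Encode} with $d=i$ and $Q=N^{15k}$. This gives an integer polynomial $R_i=R_{i,w,x}$ of degree at most $i$ such that
\begin{equation}\label{Ri}
H(R_i)\lesssim N^{30k/(i+2)},\qquad|R_i(\omega)-b_i|\lesssim N^{-5k}.
\end{equation}

Since $R_i$ has degree at most $i$, the expression $h^iR_i(\omega+\rho/h)$ is a polynomial in $h$. We will substitute it for the Taylor term $b_ih^i$. The correction this requires is
\[ e_{w,x}(h)=\sum_{i=1}^{n-1}\left(h^iR_i\left(\omega+\frac\rho h\right)-b_ih^i\right). \]
Define
\begin{equation}\label{phidef}
\phi_N(z,t)=\sum_{w\in G(W)^{k+1}}\ \sum_{x\in G(N)}\chi_W(z-w)\,\chi_N(t-x)\,e_{w,x}(t-x).
\end{equation}

\begin{mylem}\label{Small}
The function $\phi_N$ belongs to $\mathcal C_k$, and $\norm{\phi_N}\lesssim N^{-k}$.
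\end{mylem}
\begin{proof}
Expanding $R_i$ about $\omega$ gives
\[ e_{w,x}(h)=\sum_{i=1}^{n-1}\left((R_i(\omega)-b_i)h^i+\sum_{j=1}^iR_i^{[j]}(\omega)\,\rho^jh^{i-j}\right). \]
By (\ref{Ri}) we have $|R_i^{[j]}(\omega)|\lesssim N^{10k}$. Together with (\ref{Sizes}) and the second part of (\ref{Ri}), this shows that every coefficient of $e_{w,x}$ is $O(N^{-5k})$. Lemma \ref{Cutoff} now gives
\[ \norm{\phi_N}\lesssim N^{-5k}W^2N^{2k}\le N^{-k}.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{MainFunc}}

Put $u=30\,\alpha n^2\log n$. We first count the values of the perturbed polynomials at a point of $T_N$. We then check that the two finite sets are sufficiently spread out, and finally add up the perturbations from a sparse sequence of scales.

\begin{mylem}\label{Count}
For every $t\in T_N$, the set
\[ \{P_w(t)+\phi_N(w,t):w\in G(W)^{k+1}\} \]
can be covered by $O(\delta^{-u})$ balls of radius $\delta$.
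\end{mylem}
\begin{proof}
Write $t=x+h$ with $h=\rho/(y-\omega)$, where $x\in G(N)$ and $y\in G(N^{n-1})$. Then $\omega+\rho/h=y$. Since $|h|\le|\rho|\le1/(4N)$, we have $\phi_N(w,t)=e_{w,x}(h)$. Therefore
\begin{equation}\label{Value}
P_w(t)+\phi_N(w,t)=P_w(x)+\sum_{i=1}^{n-1}h^iR_{i,w,x}(y)+\sum_{i=n}^kb_ih^i.
\end{equation}
The last sum is $O(|\rho|^n)=O(\delta)$. The numbers $x$, $y$ and $h$ do not depend on $w$, so it is enough to count the possible values of $P_w(x)$ and of each $R_{i,w,x}(y)$.

Over $\Q_p$, the number $P_w(x)$ is an integer of ordinary size $O(WN^k)$. Over $\R$, the same is true of $WN^kP_w(x)$. In either case $P_w(x)$ has $O(N^{2k})$ possible values.

Similarly, $R_{i,w,x}(y)$ is an integer of ordinary size $O(H(R_i)N^{(n-1)i})$, after multiplication by $N^{(n-1)i}$ in the real case. By (\ref{Ri}), it has $O(N^{30k/(i+2)+(n-1)i})$ possible values.

The part of (\ref{Value}) before the last sum therefore takes $O(N^L)$ values, where
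\begin{align*}
L&=2k+30k\sum_{i=1}^{n-1}\frac1{i+2}+(n-1)\sum_{i=1}^{n-1}i\\
&\le2k+30k\log\frac{n+1}{2}+\frac k2\\
&\le30k\log n.
\end{align*}
The last step uses $n\ge7$. Since $N^n$ is comparable to $\delta^{-\alpha}$ and $k=n^3$, we get $N^L\lesssim\delta^{-u}$.
\end{proof}

Define
\[ Z_N=G(W)^{k+1}+\rho^nD^{k+1},\qquad\Theta_N=T_N+\rho^nD. \]
The points of $G(W)^{k+1}$ are $N^{-k}$-separated, and distinct points of $T_N$ are at distance $\gtrsim|\rho|N^{1-n}$. Both separations are much larger than $\delta$. So for large $N$, the sets $Z_N\subset D^{k+1}$ and $\Theta_N\subset D$ are disjoint unions of cubes of side $\delta$.

\begin{mylem}\label{Spread}
The sets $Z_N$ satisfy the hypotheses of Lemma \ref{Intersect} with $\sigma=\beta$, and the sets $\Theta_N$ satisfy them with $\sigma=\alpha$.
\end{mylem}
\begin{proof}
The normalized measures give equal mass to small neighbourhoods of the points of $G(W)^{k+1}$ and of $G(N)$, respectively. Hence they converge weakly to Haar measure. Let $B$ be a ball of radius $r\le1$. The bound for $r<\delta$ follows from the bound for $r=\delta$, because the measures are uniform on cubes of side $\delta$. So suppose that $r\ge\delta$.

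Consider $Z_N$. If $r\ge1/W$, the mass of $B$ is $O(r^{k+1})$. If $r<1/W$, it is $O(W^{-k-1})=O(\delta^\beta)$. Both bounds are $O(r^\beta)$.

Now consider $\Theta_N$. If $r\ge1/N$, the mass of $B$ is $O(r)$. If $|\rho|\le r<1/N$, then $B$ meets $O(1)$ clusters, and its mass is $O(1/N)=O(|\rho|^\alpha)$. If $\delta\le r<|\rho|$, then $B$ meets $O(1+N^{n-1}r/|\rho|)$ of the $N^n$ cubes. Its mass is then at most a constant times
\[ N^{-n}+\frac1N\cdot\frac r{|\rho|}\lesssim\delta^\alpha+|\rho|^\alpha\left(\frac r{|\rho|}\right)^\alpha. \]
In all three cases the mass is $O(r^\alpha)$.
\end{proof}

We may assume that $\eta\le1$. Choose powers $N_1<N_2<\cdots$ of $p$, write $\delta_\nu$ and $W_\nu$ for the corresponding values of $\delta$ and $W$, and set $\delta_0=1$. We let the sequence increase fast enough for both applications of Lemma \ref{Intersect}, and also fast enough that
\begin{equation}\label{Fast}
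\norm{\phi_{N_\nu}}\le2^{-\nu}\eta\,\delta_{\nu-1},\qquad\prod_{\mu<\nu}W_\mu^{k+1}\le\log(1/\delta_\nu).
\end{equation}
The first condition can be met by Lemma \ref{Small}. Define
\[ \phi=\sum_{\nu\ge1}\phi_{N_\nu},\qquad Z=\bigcap_{\nu\ge1}Z_{N_\nu},\qquad\Theta=\bigcap_{\nu\ge1}\Theta_{N_\nu}. \]
Then $\phi\in\mathcal C_k$ and $\norm\phi\le\eta$. The sets $Z$ and $\Theta$ are compact, with $\dim Z\ge\beta$ and $\dim\Theta\ge\alpha$.

\begin{mylem}\label{Cover}
For every $\nu$ and every $t_0\in T_{N_\nu}$, the set
\[ \{P_z(t)+\phi(z,t):z\in Z,\ t\in D,\ |t-t_0|\le\delta_\nu\} \]
can be covered by $O(\delta_\nu^{-u}\log(1/\delta_\nu))$ balls of radius $\delta_\nu$.
\end{mylem}
\begin{proof}
Let $z\in Z$. For each $\mu$, let $w_\mu\in G(W_\mu)^{k+1}$ be the grid point within $\delta_\mu$ of $z$. Since $\delta_\mu\le1/(4W_\mu)$, definition (\ref{phidef}) gives $\phi_{N_\mu}(z,\cdot)=\phi_{N_\mu}(w_\mu,\cdot)$.

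By (\ref{Fast}), the terms of $\phi$ with $\mu>\nu$ add up to at most $\delta_\nu$. The function $P_z(t)$ and the partial sums of $\phi$ are Lipschitz with constant $O(1)$. So for $|t-t_0|\le\delta_\nu$,
\[ P_z(t)+\phi(z,t)=\sum_{\mu<\nu}\phi_{N_\mu}(w_\mu,t_0)+\Big(P_{w_\nu}(t_0)+\phi_{N_\nu}(w_\nu,t_0)\Big)+O(\delta_\nu). \]
By (\ref{Fast}), the first sum takes at most $\log(1/\delta_\nu)$ values as $z$ varies. By Lemma \ref{Count}, the bracket lies in one of $O(\delta_\nu^{-u})$ balls of radius $\delta_\nu$.
\end{proof}

If $t\in\Theta$, then for every $\nu$ there is a point of $T_{N_\nu}$ within $\delta_\nu$ of $t$. Letting $\nu\to\infty$ in Lemma \ref{Cover} shows that $\{P_z(t)+\phi(z,t):z\in Z\}$ has dimension at most $u$. This proves Theorem \ref{MainFunc}.

\section{Construction of Furstenberg Sets}

We now prove Theorem \ref{MainSet}. Take $\eta$ small enough for Lemma \ref{Tangency}, and let $\phi$, $Z$ and $\Theta$ be as in Section 4. By that lemma, the family $\mathcal F=\{f_z\}$ forbids tangency of order $k$, and $z\mapsto f_z$ is a bi-Lipschitz map into $C^k(D)$. Hence $\{f_z:z\in Z\}$ has dimension at least $\beta$.

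The set $E$ is compact, being a continuous image of $Z\times\Theta$. For $z\in Z$, the intersection of $E$ with the graph of $f_z$ projects onto $\Theta$, so it has dimension at least $\alpha$. Thus $E$ is an $(\alpha,\beta)$-Furstenberg set for $\mathcal F$.

The set $T_{N_\nu}$ has $O(\delta_\nu^{-\alpha})$ points. By Lemma \ref{Cover}, we can cover $E$ by $O(\delta_\nu^{-\alpha-u}\log(1/\delta_\nu))$ balls of radius $\delta_\nu$. Therefore
\begin{equation}\label{DimE}
\dim E\le\alpha\,(1+30n^2\log n).
\end{equation}
Write $\lambda=\beta/\alpha$. Since $\lambda\ge10^4$ and $n<\lambda^{1/5}+1$, we have $n^2\le1.35\,\lambda^{2/5}$ and $\log n\le0.22\log\lambda$. So the right side of (\ref{DimE}) is at most $10\,\alpha\lambda^{2/5}\log\lambda$. This proves Theorem \ref{MainSet}.

\section{Results for Every Large Order of Tangency}

The order $k$ in Theorem \ref{MainSet} is a cube. The spare derivatives in Lemma \ref{Tangency} remove this restriction.

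\begin{mycor}\label{AllK}
There is an absolute constant $C$ with the following property. For every $\ell\ge343$ there are an $\alpha>0$, a bounded family $\mathcal F\subset C^\ell(D)$ that forbids tangency of order $\ell$, and a compact $(\alpha,1)$-Furstenberg set $E$ for $\mathcal F$ with
\[ \dim E\le C\,\frac{\log\ell}{\ell^{1/6}}\,\Lambda_\ell(\alpha,1). \]
\end{mycor}
\begin{proof}
Let $n=\lfloor\ell^{1/3}\rfloor\ge7$, so that $k=n^3$ satisfies $k\le\ell\le2k$. Apply Theorem \ref{MainSet} with $\beta=1$ and $\alpha=n^{-5}$. By Lemma \ref{Tangency}, the $C^k$ and $C^\ell$ metrics on $\mathcal F$ are equivalent, and $\mathcal F$ forbids tangency of order $\ell$. By (\ref{DimE}) we have $\dim E\le31n^{-3}\log n$, while (\ref{LatticeLower}) gives $\Lambda_\ell(\alpha,1)\ge n^{-5/2}$.
\end{proof}

\section{Examples}

Theorem \ref{MainFunc} can be read as a statement about exceptional sets of projections.

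\begin{myex}
The maps $z\mapsto P_z(t)$ are the restricted projections along the moment curve, and the maps $\Pi_t(z)=P_z(t)+\phi(z,t)$ are arbitrarily small nonlinear perturbations of them. Taking $\beta=1$ and $\alpha=n^{-5}$ gives a compact set $Z$ with $\dim Z\ge1$ and
\[ \dim\{t:\dim\Pi_t(Z)\le30n^{-3}\log n\}\ge n^{-5}. \]
Writing $u$ for the bound on the dimension of the projections, this exceptional set has dimension at least $u^{5/3+o(1)}$ as $n\to\infty$. The lattice construction gives only $O(u^2)$.
\end{myex}

The familiar subfield obstruction, discussed in \cite{W99} and \cite{Sh26}, explains why we have worked over $\R$ and $\Q_p$.

\begin{myex}
Let $K=\mathbb F_q((X))$ and $A=\mathbb F_q[[X^m]]$. The subring $A$ has dimension $1/m$. The polynomials of degree less than $m$ with coefficients in $A$ form a one-dimensional family, and they map $A$ into $A$. So $A\times A$ is an $(\alpha,1)$-Furstenberg set for this family, with $\alpha=1/m$, and it has dimension $2\alpha$. No perturbation is needed here. The fields $\R$ and $\Q_p$ have no proper closed subfields, and Theorem \ref{MainSet} shows that the lattice exponent can be beaten even so.
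\end{myex}

\begin{thebibliography}{99}

\bibitem{A24} B. Arsovski, The $p$-adic Kakeya conjecture, \emph{J. Amer. Math. Soc.} 37 (2024), 69--80.

\bibitem{B28} A. S. Besicovitch, On Kakeya's problem and a similar one, \emph{Math. Z.} 27 (1928), 312--320.

\bibitem{E02} G. Elekes, Sums versus products in number theory, algebra and Erd\H os geometry, in \emph{Paul Erd\H os and his Mathematics II}, Bolyai Soc. Math. Stud. 11, 2002, 241--290.

\bibitem{F16} R. Fraser, Kakeya-type sets in local fields with finite residue field, \emph{Mathematika} 62 (2016), 614--629.

\bibitem{GHORT25} J. Green, T. L. J. Harris, Y. Ou, K. Ren and S. Tammen, Incidence bounds related to circular Furstenberg sets, arXiv:2502.10686.

\bibitem{L26} Y. Lou, $p$-adic curved Kakeya sets, projection theorem and covering numbers, arXiv:2609.22485.

\bibitem{OPY25} T. Orponen, A. Py\"or\"al\"a and G. Yi, Furstenberg set theorem for transversal families of functions, arXiv:2508.19047.

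\bibitem{OS23} T. Orponen and P. Shmerkin, Projections, Furstenberg sets, and the $ABC$ sum-product problem, arXiv:2301.10199.

\bibitem{PYZ22} M. Pramanik, T. Yang and J. Zahl, A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\R^3$, arXiv:2207.02259.

\bibitem{RW23} K. Ren and H. Wang, Furstenberg sets estimate in the plane, arXiv:2308.08819.

\bibitem{S22} A. Salvatore, The Kakeya conjecture on local fields of positive characteristic, arXiv:2202.11344.

\bibitem{S87} E. Sawyer, Families of plane curves having translates in a set of measure zero, \emph{Mathematika} 34 (1987), 69--76.

\bibitem{Sc84} W. H. Schikhof, \emph{Ultrametric Calculus}, Cambridge University Press, 1984.

\bibitem{Sh26} J. Shen, $p$-adic sum-product, projections, and Furstenberg sets, arXiv:2607.12251.

\bibitem{Sp69} V. G. Sprind\v zuk, \emph{Mahler's Problem in Metric Number Theory}, Transl. Math. Monogr. 25, Amer. Math. Soc., 1969.

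\bibitem{W04} L. Wisewell, Families of surfaces lying in a null set, \emph{Mathematika} 51 (2004), 155--162.

\bibitem{W99} T. Wolff, Recent work connected with the Kakeya problem, in \emph{Prospects in Mathematics}, Amer. Math. Soc., 1999, 129--162.

\bibitem{X26} X. Xie, Falconer estimate for circular and cinematic Furstenberg problem, arXiv:2610.35213.

\bibitem{Z23} J. Zahl, On maximal functions associated to families of curves in the plane, arXiv:2307.05894.

\end{thebibliography}
\end{document}
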